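\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fX}{\mathfrak X}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gBF}{\mathfrak{BF}_{\gr}}
\newcommand{\kkh}{kk^h_{G_{\gr}}}
\newcommand{\hltimes}{\mathbin{\widehat{\ltimes}}}
\newcommand{\el}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
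\newtheorem{conv}[equation]{Convention}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Graded homotopy classification for countable graphs]{Graded homotopy classification of Leavitt path algebras of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be a nonzero commutative unital ring. We prove that the Leavitt path $\ell$-algebras of two countable graphs are graded polynomially homotopy equivalent if and only if their graded Bowen-Franks modules are isomorphic as scaled ordered modules. This is the homotopy form of Hazrat's graded classification conjecture. It was known for finite primitive graphs over a field, while the conjecture itself is false. The equivalences can be taken to be $*$-homomorphisms defined over $\Z$. We also show that the same module, with its order forgotten, classifies the Leavitt path algebras of arbitrary graphs in hermitian graded bivariant $K$-theory, with no assumption on the $K$-theory of $\ell$. Both results hold for gradings over any group, provided that no closed path has trivial degree.
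\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be a directed graph, with vertex set $E^0$, edge set $E^1$ and source and range maps $s$ and $r$. We call $E$ \emph{countable} if $E^0$ and $E^1$ are finite or countably infinite. Let $\reg(E)$ be the set of \emph{regular} vertices, those emitting a finite, nonzero number of edges, and let $\Z[\sigma]$ be the group ring of the infinite cyclic group $\langle\sigma\rangle$. The \emph{graded Bowen-Franks module} of $E$ is
\[
\gBF(E)=\Z[\sigma]^{(E^0)}\Big/\Big\langle v-\sigma\sum_{s(e)=v}r(e):v\in\reg(E)\Big\rangle .
\]
It is ordered by the cone generated by the elements $\sigma^n([v]-\sigma\sum_{e\in Z}[r(e)])$, where $n\in\Z$, $v\in E^0$ and $Z\subset s^{-1}(v)$ is finite. Its \emph{scale} is
\begin{equation}\label{eq:scale}
\Sigma(E)=\Big\{z: 0\le z\le \sum_{v\in V}[v]\text{ for some finite }V\subset E^0\Big\}.
\end{equation}
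A \emph{scaled isomorphism} is an isomorphism of ordered modules that maps one scale onto the other. For graphs with finitely many vertices, this is the same as an order isomorphism preserving the sum of all the vertices.

Fix a nonzero commutative unital ring $\ell$ with involution, possibly the identity, and write $L(E)=L_\ell(E)$ for the Leavitt path algebra \cite{lpabook} with its standard grading and involution. Over a field, $\gBF(E)$ is the graded Grothendieck group of $L(E)$. Hazrat \cite{hazrat} conjectured that, for finite graphs, a scaled isomorphism $\gBF(E)\cong\gBF(F)$ forces $L(E)$ and $L(F)$ to be graded isomorphic. Bilich and Dor-On \cite{bd} have recently disproved this over every field. There remains the question of what the invariant does classify, and two partial answers are known.

Arnone and Corti\~nas \cite{arcor} constructed a hermitian graded bivariant $K$-theory $kk^h_{\Z_{\gr}}$, under the assumption that
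\begin{equation}\label{eq:lambda}
\lambda+\lambda^*=1\quad\text{for some }\lambda\in\ell .
\end{equation}
For graphs with finitely many vertices they showed that a module isomorphism $\gBF(E)\cong\gBF(F)$ lifts to an isomorphism in $kk^h_{\Z_{\gr}}$, and they proved the converse when $KH_0(\ell)=\Z$ and $KH_{-1}(\ell)=0$ \cite[Theorems 13.1 and 13.2]{arcor}. Later Arnone \cite{arnone} showed that if $\ell$ is a field and the graphs are finite and primitive, then a scaled isomorphism yields a graded polynomial homotopy equivalence between the algebras themselves. In this paper we establish the homotopy classification for all countable graphs and all coefficient rings. In Theorem \ref{thm:main} we prove the following.

\begin{thm}\label{intro:main}
For countable graphs $E$ and $F$, the following are equivalent.
\begin{itemize}
\item[(i)] The algebras $L(E)$ and $L(F)$ are graded homotopy equivalent.
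\item[(ii)] There is a scaled isomorphism $\gBF(E)\cong\gBF(F)$.
\end{itemize}
Moreover, any scaled isomorphism and its inverse are induced by graded $*$-homomorphisms between $L_\Z(E)$ and $L_\Z(F)$ whose scalar extensions to $\ell$ are inverse to each other up to graded homotopy and, if \eqref{eq:lambda} holds, also in $kk^h_{\Z_{\gr}}$.
\end{thm}

The graphs may be reducible and may have sinks, sources, infinite emitters and infinitely many vertices. The statement is sharp in several respects. Homotopy equivalence cannot be replaced by isomorphism, by \cite{bd}; countability cannot be dropped (Example \ref{ex:uncountable}); and the homotopies cannot be required to preserve the involution (Example \ref{ex:star}).

Our second result removes from the two theorems of Arnone and Corti\~nas both the finiteness of the vertex sets and the conditions on $KH_*(\ell)$. It is proved as Theorem \ref{thm:kk}.

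\begin{thm}\label{intro:kk}
Assume \eqref{eq:lambda}. For arbitrary graphs $E$ and $F$, the following are equivalent.
\begin{itemize}
\item[(i)] The algebras $L(E)$ and $L(F)$ are isomorphic in $kk^h_{\Z_{\gr}}$.
\item[(ii)] The algebras $L(E)$ and $L(F)$ are isomorphic in $kk_{\Z_{\gr}}$.
\item[(iii)] There is an isomorphism of $\Z[\sigma]$-modules $\gBF(E)\cong\gBF(F)$.
\end{itemize}
\end{thm}

For uncountable graphs, the bivariant theories are understood to be stable with respect to matrices of the size of the graphs; see Convention \ref{conv:X}.

Several other results are obtained along the way. Over a field or over $\Z$, \emph{every} graded homomorphism between Leavitt path algebras of countable graphs that induces a scaled isomorphism is a graded homotopy equivalence (Theorem \ref{thm:whitehead}). The ordered module without its scale classifies the stabilized algebras up to graded homotopy (Corollary \ref{coro:stable}). The maps of Theorem \ref{intro:main} extend to gauge-equivariant homotopy equivalences of graph $C^*$-algebras; a stable result of this kind for finite graphs without sinks or sources is due to Bilich, Dor-On and Ruiz \cite{bdr}. Finally, the algebraic results hold for the grading given by any weight $E^1\to G$ with values in a group, as long as no closed path has trivial weight. We work in that generality. We do not classify the remaining gradings, such as the trivial one, for which the invariant is not complete (Example \ref{ex:loop}).

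The proof of Theorem \ref{intro:main} is direct, and the homotopies are not obtained from bivariant $K$-theory. Suppose that $\phi$ induces a scaled isomorphism. Elliott's existence and uniqueness arguments \cite{elliott} show that any unit in a corner of the degree zero part of the codomain lies in the image of $\phi$ up to a single commutator. We use this to construct an inverse of $\phi$ one generator at a time, with an error of one commutator for each generator. The errors live in decreasing corners, so only finitely many of them affect any given generator, and all of them can be deformed to $1$ at once. Modifying a homomorphism by multiplying the images of the edges by units is a device found in \cite{arapardo,cm2,arnone}. What is added here is the reduction to commutators and the use of nested corners, which make fullness and finiteness hypotheses unnecessary.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and describes the idempotents of $L(E)$. Section \ref{sec:twist} introduces twists of homomorphisms, and Section \ref{sec:lift} proves the main lifting result, Theorem \ref{thm:lift}. Section \ref{sec:kk} collects some computations in $\kkh$, which are used in Section \ref{sec:triang} to obtain a distinguished triangle for the algebra of an arbitrary graph. The classification theorems and the examples are in Section \ref{sec:classif}.

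\section{Preliminaries on weighted graphs and idempotents}\label{sec:prelim}

\subsection{Gradings and homotopies}
Fix a group $G$, written multiplicatively. Graded will mean $G$-graded; $|a|$ is the degree of $a$, and $A_1$ is the component of neutral degree of $A$. Algebras and homomorphisms need not be unital. Two graded homomorphisms $A\to B$ are \emph{homotopic} if they are joined by a finite chain of graded homomorphisms $A\to B[t]$, evaluated at $t=0$ and $t=1$. Here $t$ has neutral degree. A \emph{graded homotopy equivalence} is a graded homomorphism that is invertible up to homotopy.

A \emph{graded set} is a set $I$ with a map $|\cdot|\colon I\to G$. The algebra $M_IA$ of finitely supported matrices is graded by $|\el_{i,j}\otimes a|=|i||a||j|^{-1}$. We write $\tilde A$ for the unitalization of $A$, formed even if $A$ has a unit, and we extend homomorphisms unitally to it. Put $U(A)=\tilde A^\times\cap(1+A)$. A \emph{commutator} in $U(A)$ is an element $uzu^{-1}z^{-1}$ with $u,z\in U(A)$.

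Let $p,q\in A_1$ be idempotents. An \emph{equivalence of degree $g$ between $p$ and $q$} is a pair
\[
(x,y)\in pA_gq\times qA_{g^{-1}}p,\qquad xy=p,\quad yx=q .
\]

\subsection{Weighted graphs}
From now on each graph $E$ carries a \emph{weight} $E^1\to G$, $e\mapsto|e|$, which we extend multiplicatively to paths. We call $E$ \emph{admissible} if no closed path of positive length has weight $1$. The \emph{standard} weight is given by $G=\langle\sigma\rangle$ and $|e|=\sigma$; it makes every graph admissible.

The Cohn algebra $C(E)$ has generators $v,e,e^*$ ($v\in E^0$, $e\in E^1$) of degrees $1,|e|,|e|^{-1}$, and relations
\[
vw=\delta_{v,w}v,\quad s(e)e=e=er(e),\quad r(e)e^*=e^*=e^*s(e),\quad e^*f=\delta_{e,f}r(e).
\]
The algebra $L(E)$ is its quotient by the relations $v=\sum_{s(e)=v}ee^*$ for $v\in\reg(E)$. Hence a graded homomorphism $L(E)\to R$ is specified by the following data.
\begin{itemize}
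\item[(L1)] Orthogonal idempotents $p_v\in R_1$, for $v\in E^0$.
\item[(L2)] For each $v$, orthogonal idempotents $p_e\le p_v$ in $R_1$, for $e\in s^{-1}(v)$, with sum $p_v$ if $v$ is regular.
\item[(L3)] For each $e$, an equivalence of degree $|e|$ between $p_e$ and $p_{r(e)}$.
\end{itemize}
Consider the map of left $\Z[G]$-modules
\[
d_E\colon\Z[G]^{(\reg(E))}\to\Z[G]^{(E^0)},\qquad d_E(v)=v-\sum_{s(e)=v}|e|\,r(e).
\]
Put $\gBF(E)=\coker d_E$. Its positive cone is generated by the elements $g([v]-\sum_{e\in Z}|e|[r(e)])$ with $g\in G$ and $Z\subset s^{-1}(v)$ finite, possibly empty. Its scale is defined by \eqref{eq:scale}. A \emph{scaled morphism} is a $\Z[G]$-linear map that sends cone into cone and scale into scale.

The \emph{covering} $\tilde E$ has vertices $v_g$ and edges $e_g\colon s(e)_g\to r(e)_{g|e|}$, for $g\in G$. It has no cycles exactly when $E$ is admissible. The crossed product of a graded algebra $R$ is
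\[
G\hltimes R=\bigoplus_{g,h\in G}\el_{g,h}\otimes R_{g^{-1}h}\subset M_GR,
\]
with $G$ acting by left translation of the indices. There is an equivariant $*$-isomorphism $L(\tilde E)\cong G\hltimes L(E)$ sending $v_g\mapsto\el_{g,g}\otimes v$ and $e_g\mapsto\el_{g,g|e|}\otimes e$ \cite[Section 2]{arcor}.

\subsection{Idempotents}
\begin{conv}\label{conv:settings}
In this subsection and in Section \ref{sec:lift} the ground ring is called $k$, and each statement is made in two settings.
\begin{itemize}
\item In the \emph{plain setting}, $k$ is a Euclidean domain, for example a field, and involutions are ignored.
\item In the \emph{involutive setting}, $k=\Z$, subalgebras and homomorphisms respect the involutions, and $M_n(\Z)$ carries the transposition. Idempotents are required to be self-adjoint, elements of $U(A)$ to be unitary, and equivalences to be of the form $(x,x^*)$.
\end{itemize}
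\end{conv}

An algebra is \emph{matricial} if it is isomorphic to a finite product of algebras $M_n(k)$. It is \emph{locally matricial} if each finite subset lies in a matricial subalgebra. In both settings, every idempotent of $M_n(k)$ is conjugate to a diagonal one, and two idempotents are equivalent if and only if they have the same rank. In the plain setting this holds because projective $k$-modules are free. In the involutive setting, a symmetric idempotent integer matrix is already diagonal, because $0\ge p_{ii}-p_{ii}^2=\sum_{j\ne i}p_{ij}^2$.

A \emph{corner} of $A$ is a subalgebra $cAc$ with $c\in\tilde A$ idempotent; note that either $c$ or $1-c$ lies in $A$. By the above, corners of locally matricial algebras are locally matricial.

The next lemma is essentially known; see \cite{ahls} for the case of a field. We include a proof that covers both settings.

\begin{lem}\label{lem:idem}
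Let $F$ be an admissible graph and $R=L_k(F)$. Then $G\hltimes R$ and $R_1$ are locally matricial, and $g[v]\mapsto[\el_{g,g}\otimes v]$ is an isomorphism of ordered $\Z[G]$-modules $\gBF(F)\cong K_0(G\hltimes R)$. For an idempotent $p\in R_1$, let $[p]\in\gBF(F)$ be the class of $\el_{1,1}\otimes p$. Let $A=cR_1c$ be a corner of $R_1$.
\begin{itemize}
\item[(i)] We have $[p]=g[q]$ if and only if there is an equivalence of degree $g$ between $p$ and $q$. In particular, $[p]=0$ implies $p=0$.
\item[(ii)] The classes of the idempotents of $A$ form the set $\{z:0\le z\le[c]\}$ if $c\in R_1$, and the set $\{z\ge0:z+[1-c]\in\Sigma(F)\}$ otherwise.
\item[(iii)] If $(x,y)$ is an equivalence of degree $1$ between idempotents $p,q\in A$, then there is $u\in U(A)$ with $uq=x$ and $qu^{-1}=y$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Lambda$ be a finite subgraph of the acyclic graph $\tilde F$. For $w\in\Lambda^0$ put $q_w=w-\sum ee^*$, where the sum is over the edges of $\Lambda$ with source $w$. Call $w$ \emph{saturated} if it is regular in $\tilde F$ and all the edges it emits belong to $\Lambda$; in that case $q_w=0$. Otherwise $q_w=w$, or $e^*q_we=r(e)$ for some edge $e$, and so $kq_w\cong k$ by \cite[Proposition 3.4]{tomforde}.

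We have $q_we=0$ for all $e\in\Lambda^1$. Hence the elements $\mu q_w\nu^*$, with $w$ unsaturated and $\mu,\nu$ paths of $\Lambda$ ending at $w$, are matrix units. Iterating the identity $w=q_w+\sum ee^*$ shows that they span the subalgebra $D_\Lambda$ generated by the vertices and edges of $\Lambda$ and their adjoints; the iteration stops because $\Lambda$ is finite and acyclic. Thus $D_\Lambda$ is matricial, and $G\hltimes R=\bigcup_\Lambda D_\Lambda$ is locally matricial. So is $R_1\cong\el_{1,1}\otimes R_1$, which is a directed union of corners of $G\hltimes R$.

The classes $[q_w]=[w]-\sum[r(e)]$ with $w$ unsaturated form a basis of $K_0(D_\Lambda)$ and generate its cone. The endomorphism $w\mapsto w-\sum r(e)$ of $\Z^{\Lambda^0}$ is unitriangular. Therefore $K_0(D_\Lambda)$ is the quotient of $\Z^{\Lambda^0}$ by the relations $w=\sum r(e)$ at the saturated vertices. Taking the colimit over $\Lambda$ gives the ordered module $\gBF(F)$.

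An equality $[p]=g[q]$ holds if and only if $\el_{1,1}\otimes p$ and $\el_{g,g}\otimes q$ have the same ranks in some $D_\Lambda$. This means that they are equivalent in $G\hltimes R$, which proves (i).

Likewise, inequalities $0\le z\le[c]$ with $c\in R_1$ hold in some $K_0(D_\Lambda)$, and then $z$ is the class of an idempotent below $\el_{1,1}\otimes c$. This gives the first case of (ii). Now suppose that $1-c\in R_1$. Every idempotent of $R_1$ is below a finite sum of distinct vertices, which gives one inclusion. Conversely, if $z\geq 0$ and $z+[1-c]\in\Sigma(F)$, choose such a sum $b$ with $1-c\le b$ and $z+[1-c]\le[b]$, and apply the first case to $b-(1-c)$.

For (iii), take a matricial $D\subset A$ containing $x$ and $y$. The idempotents $1_D-p$ and $1_D-q$ have the same ranks in $D$, so there is an equivalence $(x',y')$ between them. Put $u=1-1_D+x+x'$.
\end{proof}

Let $E$ and $F$ be admissible. A graded homomorphism $\phi\colon L_k(E)\to L_k(F)$ induces a scaled morphism
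\[
\phi_*=K_0(G\hltimes\phi)\colon\gBF(E)\to\gBF(F),\qquad \phi_*[p]=[\phi(p)].
\]
We call $\phi$ a \emph{weak equivalence} if $\phi_*$ is a scaled isomorphism.

\begin{lem}\label{lem:htpyinv}
Homotopic homomorphisms $L_k(E)\to L_k(F)$ induce the same scaled morphism. Hence graded homotopy equivalences are weak equivalences.
\end{lem}
\begin{proof}
Let $h\colon L_k(E)\to L_k(F)[t]$ be graded and $v\in E^0$. Then $h(v)$ is an idempotent of $D[t]$ for some matricial $D\subset L_k(F)_1$. Since $\operatorname{Spec}k[t]$ is connected, the values of $h(v)$ at $0$ and $1$ have the same ranks in $D$.
\end{proof}

\section{Twisting homomorphisms}\label{sec:twist}

Let $E$ be a countable graph. Fix total orders on $E^0$ and on each set $s^{-1}(v)$ in which every element has finitely many predecessors. We only compare two vertices, or two edges with the same source. Consider the following idempotents of the unitalization of $L(E)$:
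\[
c_v=1-\sum_{w<v}w\quad(v\in E^0),\qquad c_e=s(e)-\sum_{f<e}ff^*\quad(e\in E^1).
\]

\begin{defn}
A \emph{twist} for a graded homomorphism $\alpha\colon L(E)\to T$ is a family
\[
\gamma_x\in U\big(\alpha(c_x)T_1\alpha(c_x)\big),\qquad x\in E^0\sqcup E^1.
\]
It is a \emph{commutator twist} if each $\gamma_x$ is a commutator in the group displayed. We write $\Gamma_x=\prod_{y\le x}\gamma_y$, with the indices increasing from left to right.
\end{defn}

\begin{lem}\label{lem:twist}
For any twist $\gamma$, the formulas
\begin{gather*}
\alpha^\gamma(v)=\Gamma_v\alpha(v)\Gamma_v^{-1},\\
\alpha^\gamma(e)=\Gamma_{s(e)}\Gamma_e\alpha(e)\Gamma_{r(e)}^{-1},\qquad
\alpha^\gamma(e^*)=\Gamma_{r(e)}\alpha(e^*)\Gamma_e^{-1}\Gamma_{s(e)}^{-1}
\end{gather*}
define a graded homomorphism $\alpha^\gamma\colon L(E)\to T$. It is a $*$-homomorphism if $\alpha$ is one and all the $\gamma_x$ are unitary.
\end{lem}
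\begin{proof}
If $w>v$, then $\gamma_w^{\pm1}$ acts as the identity on both sides of $\alpha(v)$. If $f>e$, then $\gamma_f^{\pm1}$ acts as the identity on both sides of $\alpha(ee^*)$. Moreover, $\Gamma_e$ commutes with $\alpha(s(e))$. Hence the right hand sides do not change if any $\Gamma_x$ is replaced by $\Gamma_y$ with $y\ge x$.

Each defining relation of $L(E)$ involves finitely many generators. To check it, we may therefore replace all the $\Gamma_v$ by a single unit $\Gamma$, and all the $\Gamma_e$ with $s(e)=v$ by a single $\Delta_v\in U(\alpha(v)T_1\alpha(v))$. After conjugating by $\Gamma^{-1}$, the generators are sent to $\alpha(v)$, $\Delta_{s(e)}\alpha(e)$ and $\alpha(e^*)\Delta_{s(e)}^{-1}$. These satisfy the relations. The last assertion is clear from the formulas.
\end{proof}

\begin{prop}\label{prop:htpy}
Let $k$ be a Euclidean domain, $F$ an admissible graph, and $\gamma$ a commutator twist for $\alpha\colon L_k(E)\to L_k(F)$.
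\begin{itemize}
\item[(i)] The homomorphisms $\alpha$ and $\alpha^\gamma$ are homotopic.
\item[(ii)] In the involutive setting, and for the standard weights, the induced maps $C^*(E)\to C^*(F)$ are homotopic through gauge-equivariant $*$-homomorphisms.
\end{itemize}
\end{prop}
\begin{proof}
Put $S=L_k(F)$. Each $\gamma_x$ is a commutator in $U(D_x)$ for some matricial subalgebra $D_x\subset\alpha(c_x)S_1\alpha(c_x)$. So its components have determinant $1$, and since $k$ is Euclidean they are products of elementary matrices. Multiplying the off-diagonal entry of each factor by $t$, we get $\gamma_x(t)\in U(D_x[t])$ with $\gamma_x(0)=1$ and $\gamma_x(1)=\gamma_x$. This is a twist for the composite $L_k(E)\to S\subset S[t]$, and Lemma \ref{lem:twist} gives the homotopy in (i).

For (ii), join $1$ to $\gamma_x$ by a continuous path of unitaries in $1+\C\otimes D_x$ instead. Lemma \ref{lem:twist} gives a graded $*$-homomorphism from $L_\C(E)$ to the algebraic tensor product $C[0,1]\otimes L_\C(F)$. By the universal property of $C^*(E)$, it extends to an equivariant $*$-homomorphism $C^*(E)\to C([0,1],C^*(F))$.
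\end{proof}

\section{Lifting theorems}\label{sec:lift}

Convention \ref{conv:settings} is in force in this section. The first proposition is due to Arnone \cite{lift} for finite graphs, and to Va\v s \cite{vas} for countable graphs with finitely many vertices over a field. We follow the argument of Va\v s.

\begin{prop}\label{prop:exist}
Let $E$ and $F$ be admissible graphs with $E$ countable. Every scaled morphism $\xi\colon\gBF(E)\to\gBF(F)$ is induced by a graded homomorphism $L_k(E)\to L_k(F)$.
\end{prop}
\begin{proof}
We have $\sum_{w\le v}\xi[w]\in\Sigma(F)$ for all $v$. So Lemma \ref{lem:idem}(ii) lets us choose, recursively, orthogonal idempotents $p_v$ with $[p_v]=\xi[v]$. Next we choose orthogonal idempotents $p_e\le p_v$ with $[p_e]=|e|\xi[r(e)]$, by recursion on $e\in s^{-1}(v)$. This is possible by the same lemma, because
\[
0\le|e|\xi[r(e)]\le\xi\Big([v]-\sum_{f<e}|f|[r(f)]\Big)=\Big[p_v-\sum_{f<e}p_f\Big].
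\]
If $v$ is regular, then $p_v-\sum_{s(e)=v}p_e$ has class $0$ and so vanishes. Finally, Lemma \ref{lem:idem}(i) provides the equivalences required in (L3).
\end{proof}

For the rest of the section, $R$ and $S$ are Leavitt path $k$-algebras of admissible graphs and $\phi\colon R\to S$ is a weak equivalence.

\begin{lem}\label{lem:comm}
Let $A=cR_1c$ be a corner of $R_1$ and let $B=\phi(c)S_1\phi(c)$.
\begin{itemize}
\item[(i)] Every $u\in U(B)$ can be written as $u=\gamma\phi(w)$, with $w\in U(A)$ and $\gamma$ a commutator in $U(B)$.
\item[(ii)] Every idempotent $p'\in B$ can be written as $p'=\gamma\phi(p)\gamma^{-1}$, with $p\in A$ an idempotent and $\gamma$ a commutator in $U(B)$.
\item[(iii)] Let $q\in R_1$ and $p'\in B$ be idempotents, and let $(x,y)$ be an equivalence of degree $g$ between $p'$ and $\phi(q)$. Then there are an idempotent $p\in A$, an equivalence $(a,b)$ of degree $g$ between $p$ and $q$, and a commutator $\gamma$ in $U(B)$ such that $x=\gamma\phi(a)$ and $y=\phi(b)\gamma^{-1}$.
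\end{itemize}
\end{lem}
\begin{proof}
By Lemma \ref{lem:idem}(ii), $\phi_*$ maps the set of classes of idempotents of $A$ onto that of $B$. We use this in all three parts.

(i) Choose a matricial $D\subset B$ with $u\in U(D)$, and let $\epsilon^m_{ij}$ be its matrix units, where $m$ indexes the factors. Take an idempotent of $A$ whose class is $\phi_*^{-1}[1_D]$. By Lemma \ref{lem:idem}(ii), we can find below it orthogonal idempotents $p^m_i$ with $\phi_*[p^m_i]=[\epsilon^m_{ii}]$. Since $[p^m_i]=[p^m_1]$, there are equivalences $(a^m_i,b^m_i)$ of degree $1$ between $p^m_i$ and $p^m_1$. The rule $\theta(\epsilon^m_{ij})=a^m_ib^m_j$ defines a homomorphism $\theta\colon D\to A$.

Choose equivalences $(x_m,y_m)$ of degree $1$ between $\phi\theta(\epsilon^m_{11})$ and $\epsilon^m_{11}$, and put
\[
x=\sum_{m,i}\phi\theta(\epsilon^m_{i1})\,x_m\,\epsilon^m_{1i},\qquad
y=\sum_{m,i}\epsilon^m_{i1}\,y_m\,\phi\theta(\epsilon^m_{1i}).
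\]
Then $(x,y)$ is an equivalence between $\phi\theta(1_D)$ and $1_D$, and $xdy=\phi\theta(d)$ for all $d\in D$. By Lemma \ref{lem:idem}(iii) there is $z\in U(B)$ with $zdz^{-1}=\phi\theta(d)$ for all $d\in D$. For $w=\theta(u)\in U(A)$ we get $u\phi(w)^{-1}=uzu^{-1}z^{-1}$.

(ii) Take an idempotent $p_0\in A$ with $\phi_*[p_0]=[p']$. By parts (i) and (iii) of Lemma \ref{lem:idem}, we have $p'=u\phi(p_0)u^{-1}$ for some $u\in U(B)$. Write $u=\gamma\phi(w)$ as in (i), and put $p=wp_0w^{-1}$.

(iii) Take $p_0$ as in (ii). Then $[p_0]=g[q]$ because $\phi_*$ is injective, so there is an equivalence $(a_0,b_0)$ of degree $g$ between $p_0$ and $q$. The pair $(x\phi(b_0),\phi(a_0)y)$ is an equivalence of degree $1$ between $p'$ and $\phi(p_0)$. By Lemma \ref{lem:idem}(iii) there is $u\in U(B)$ with $u\phi(p_0)=x\phi(b_0)$ and $\phi(p_0)u^{-1}=\phi(a_0)y$. Hence $u\phi(a_0)=x$ and $\phi(b_0)u^{-1}=y$. Write $u=\gamma\phi(w)$, and put $p=wp_0w^{-1}$, $a=wa_0$ and $b=b_0w^{-1}$.
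\end{proof}

\begin{thm}\label{thm:lift}
Let $\phi\colon R\to S$ be a weak equivalence, $E$ a countable graph and $\beta\colon L_k(E)\to S$ a graded homomorphism. Then there are a graded homomorphism $\alpha\colon L_k(E)\to R$ and a commutator twist $\gamma$ for $\phi\alpha$ such that $\beta=(\phi\alpha)^\gamma$.
\end{thm}
\begin{proof}
We begin with the vertices. Put $P_v=1-\sum_{w<v}p_w$, where the idempotents $p_w$ are to be defined. By recursion on $v$, we construct an idempotent $p_v\in P_vR_1P_v$ and a commutator $\gamma_v$ in $U(\phi(P_v)S_1\phi(P_v))$ such that
\begin{equation}\label{eq:vertices}
\beta(v)=\Gamma_v\phi(p_v)\Gamma_v^{-1}.
\end{equation}
Assume this done for all $w<v$, and let $\Gamma=\prod_{w<v}\gamma_w$. As in the proof of Lemma \ref{lem:twist}, we have $\Gamma\phi(p_w)\Gamma^{-1}=\beta(w)$ for every $w<v$. Therefore $\Gamma^{-1}\beta(v)\Gamma$ is an idempotent of $\phi(P_v)S_1\phi(P_v)$. Lemma \ref{lem:comm}(ii), applied to this idempotent with $c=P_v$, gives $p_v$ and $\gamma_v$.

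We turn to the edges. Put
\[
x_e=\Gamma_{s(e)}^{-1}\beta(e)\Gamma_{r(e)},\qquad y_e=\Gamma_{r(e)}^{-1}\beta(e^*)\Gamma_{s(e)}.
\]
Fix a vertex $v$. By \eqref{eq:vertices}, the elements $x_ey_e$ with $s(e)=v$ are orthogonal idempotents below $\phi(p_v)$, and their sum is $\phi(p_v)$ if $v$ is regular. Also, $(x_e,y_e)$ is an equivalence of degree $|e|$ between $x_ey_e$ and $\phi(p_{r(e)})$.

Put $P_e=p_v-\sum_{f<e}p_f$. By recursion on $e\in s^{-1}(v)$, we construct an idempotent $p_e\le P_e$ in $R_1$, an equivalence $(a_e,b_e)$ of degree $|e|$ between $p_e$ and $p_{r(e)}$, and a commutator $\gamma_e$ in $U(\phi(P_e)S_1\phi(P_e))$ such that
\begin{equation}\label{eq:edges}
x_e=\Gamma_e\phi(a_e),\qquad y_e=\phi(b_e)\Gamma_e^{-1}.
\end{equation}
Assume this done for all $f<e$, and let $\Gamma=\prod_{f<e}\gamma_f$. This unit commutes with $\phi(p_v)$, and $\Gamma\phi(p_f)\Gamma^{-1}=x_fy_f$ for $f<e$. Hence
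\[
\Gamma\phi(P_e)\Gamma^{-1}=\phi(p_v)-\sum_{f<e}x_fy_f\ \ge\ x_ey_e .
\]
So Lemma \ref{lem:comm}(iii) applies with $c=P_e$, $q=p_{r(e)}$ and the equivalence $(\Gamma^{-1}x_e,y_e\Gamma)$. It gives $p_e$, $(a_e,b_e)$ and $\gamma_e$.

If $v$ is regular, the image under $\phi$ of the idempotent $p_v-\sum_{s(e)=v}p_e$ is conjugate to $\phi(p_v)-\sum_{s(e)=v}x_ey_e=0$. Since $\phi_*$ is injective, that idempotent has class $0$, and so it vanishes. Thus (L1)--(L3) hold, and there is a graded homomorphism $\alpha$ with $\alpha(v)=p_v$, $\alpha(e)=a_e$ and $\alpha(e^*)=b_e$. We have $\alpha(c_x)=P_x$ for all $x$, so $\gamma$ is a commutator twist for $\phi\alpha$. Equations \eqref{eq:vertices} and \eqref{eq:edges} say that $\beta=(\phi\alpha)^\gamma$.
\end{proof}

\begin{coro}\label{coro:inverse}
Let $E$ and $F$ be countable admissible graphs and let $\phi\colon L_k(E)\to L_k(F)$ be a weak equivalence. There are graded homomorphisms $\psi\colon L_k(F)\to L_k(E)$ and $\phi'\colon L_k(E)\to L_k(F)$, and commutator twists $\gamma$ and $\gamma'$, such that
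\[
\psi_*=\phi_*^{-1},\qquad(\phi\psi)^\gamma=\id,\qquad(\psi\phi')^{\gamma'}=\id .
\]
\end{coro}
\begin{proof}
Theorem \ref{thm:lift} with $\beta=\id$ gives $\psi$ and $\gamma$. Twisting replaces the image of each vertex by a conjugate, so $\phi_*\psi_*=\id$. Hence $\psi$ is a weak equivalence too, and we can apply the theorem to it.
\end{proof}

\section{Computations in hermitian graded bivariant $K$-theory}\label{sec:kk}

In this section and the next we assume \eqref{eq:lambda}, and all homomorphisms are graded $*$-homomorphisms of $\ell$-algebras.

\begin{conv}\label{conv:X}
The construction of $\kkh$ in \cite{arcor} depends on an infinite set $\fX$ with $\#\fX\ge\#G$. We assume that all graphs and index sets have cardinality at most $\#\fX$. This is automatic for countable ones.
\end{conv}

Let $M_\pm$ be $M_2(\ell)$ with the involution $x\mapsto hx^*h$, where $h=\operatorname{diag}(1,-1)$. We use the following facts from \cite[Sections 6 and 7]{arcor}. The category $\kkh$ is triangulated and receives a functor $j$ from graded $*$-algebras. This functor takes the same value on the two ends of a $*$-homomorphism into $B[t]$, where $t^*=t$. It sends each extension having a graded linear section to a distinguished triangle. It inverts the upper left corner inclusion $A\to M_\pm A$, and the maps $M_IA\to M_JA$ for nonempty graded sets $I\subset J$. In particular $j$ is split exact, and so $j(\alpha+\beta)=j(\alpha)+j(\beta)$ when $\alpha$ and $\beta$ have orthogonal images. We omit $j$ on objects.

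\subsection{Rotations}
Put $\cB=M_\pm\otimes M_2$, with trivial grading, and let $\epsilon=\el_{1,1}\otimes\el_{1,1}$ and $\epsilon'=\el_{1,1}\otimes\el_{2,2}$. The use of hyperbolic unitaries in the next lemma comes from \cite{cv}.

\begin{lem}\label{lem:rot}
\begin{itemize}
\item[(i)] There is a unitary $\rho\in\cB[t]$ with $\rho(0)=1$ and $\rho(1)\epsilon\rho(1)^*=\epsilon'$.
\item[(ii)] Let $A$ be a $*$-algebra and $\gamma$ a commutator of two unitaries in $1+A$. There is a unitary $\hat\gamma\in1+(\cB\otimes A)[t]$ with $\hat\gamma(0)=1$ and $\hat\gamma(1)=1+\epsilon\otimes(\gamma-1)$.
\end{itemize}
\end{lem}
\begin{proof}
Consider
\[
\eta=\begin{pmatrix}\lambda&\lambda\\ \lambda^*&\lambda^*\end{pmatrix}\in M_\pm,\qquad
g=\begin{pmatrix}1&-t\\0&1\end{pmatrix}\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}1&-t\\0&1\end{pmatrix}\in M_2[t].
\]
We have $\eta^2=\eta$, and the adjoint of $\eta$ in $M_\pm$ is $1-\eta$. Hence $\rho=\eta\otimes g+(1-\eta)\otimes(g^*)^{-1}$ is unitary. Since $g(0)=1$ and $g(1)=\el_{2,1}-\el_{1,2}$ is unitary, we have $\rho(0)=1$ and $\rho(1)=1\otimes g(1)$. This proves (i).

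For (ii), let $\gamma=uzu^{-1}z^{-1}$, and write $u_\epsilon=1+\epsilon\otimes(u-1)$. The commutator of $u_\epsilon$ and $\rho z_\epsilon\rho^*$ equals $\gamma_\epsilon$ at $t=0$. It equals $1$ at $t=1$, because $\epsilon$ and $\epsilon'$ are orthogonal. Now substitute $1-t$ for $t$.
\end{proof}

\begin{prop}\label{prop:kktwist}
Let $E$ be countable and let $\alpha\colon L(E)\to T$ be a homomorphism. Let $\gamma$ be a twist in which each $\gamma_x$ is a commutator of two unitaries in $U(\alpha(c_x)T_1\alpha(c_x))$. Then $j(\alpha^\gamma)=j(\alpha)$.
\end{prop}
\begin{proof}
The unitaries $\hat\gamma_x$ of Lemma \ref{lem:rot}(ii) form a twist for $1\otimes\alpha\colon L(E)\to(\cB\otimes T)[t]$. By Lemma \ref{lem:twist}, we obtain a $*$-homotopy from $1\otimes\alpha$ to $\epsilon\otimes\alpha^\gamma+(1-\epsilon)\otimes\alpha$. Cancelling $j((1-\epsilon)\otimes\alpha)$ gives $j(\epsilon\otimes\alpha)=j(\epsilon\otimes\alpha^\gamma)$, and $j$ inverts the map $\epsilon\otimes-\colon T\to\cB\otimes T$.
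\end{proof}

\subsection{Conjugation and Morita invariance}
We say that $A$ is \emph{decomposed} by a family $(p_x)_{x\in X}$ of orthogonal self-adjoint idempotents of $A_1$ if $A=\bigoplus_{x,y}p_xAp_y$.

\begin{lem}\label{lem:conj}
Let $A$ be decomposed by $(p_x)$ and let $\alpha\colon A\to B$ be a homomorphism. Let $u_x\in B_1$ satisfy $u_x^*u_y=\delta_{x,y}\alpha(p_x)$. Then $\beta(a)=u_x\alpha(a)u_y^*$, for $a\in p_xAp_y$, defines a homomorphism with $j(\beta)=j(\alpha)$.
\end{lem}
\begin{proof}
Put $u_x^{(1)}=\alpha(p_x)$ and $u_x^{(2)}=u_x$. The rule $\el_{m,n}\otimes a\mapsto\el_{m,n}\otimes u_x^{(m)}\alpha(a)(u_y^{(n)})^*$ defines a homomorphism $M_2A\to M_2B$ that restricts to $\alpha$ and $\beta$ on the two diagonal corners. By Lemma \ref{lem:rot}(i), the two corner inclusions induce the same isomorphism in $\kkh$.
\end{proof}

In this situation we say that $\beta$ is \emph{conjugate} to $\alpha$ by $(u_x)$.

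Let $B$ be decomposed by $(p_v)_{v\in V}$. Let $I\supset V$ be a graded set in which the elements of $V$ have degree $1$, and let $r\colon I\to V$ be a retraction. Put
\[
B\langle I\rangle=\bigoplus_{i,i'\in I}\el_{i,i'}\otimes p_{r(i)}Bp_{r(i')}\subset M_IB,
\]
and define $\tau\colon B\to B\langle I\rangle$ by $\tau(b)=\el_{v,w}\otimes b$ for $b\in p_vBp_w$.

\begin{lem}\label{lem:morita}
The morphism $j(\tau)$ is an isomorphism.
\end{lem}
\begin{proof}
We may assume that there is an element $o\in V$. Let $\iota_o$ denote the corner inclusion at $o$, and let $\kappa\colon B\langle I\rangle\to M_IB$ be the inclusion. The map $\kappa\tau$ is conjugate to $\iota_o$ by the elements $\el_{v,o}\otimes p_v$. The map $M_I(\tau)\kappa\colon B\langle I\rangle\to M_I(B\langle I\rangle)$ is conjugate to $\iota_o$ by the elements $\el_{i,o}\otimes\el_{r(i),i}\otimes p_{r(i)}$, which have degree $1$. So $j(\kappa)$ has a right inverse and a left inverse. Hence $j(\kappa)$ and $j(\tau)$ are invertible.
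\end{proof}

\subsection{Infinite matrices over $\Z[G]$}
Write $\chi_x$ for the basic idempotents of the direct sum $\ell^{(X)}$. A \emph{span} from a set $X$ to a set $Y$ is a graded set $J$ with maps $s\colon J\to X$ and $r\colon J\to Y$ such that $s$ has finite fibres. Let $J_+=J\sqcup\{o\}$, with $|o|=1$. A span determines a linear map and a homomorphism
\begin{alignat*}{2}
m_J&\colon\Z[G]^{(X)}\to\Z[G]^{(Y)},&\qquad m_J(x)&=\sum_{s(i)=x}|i|\,r(i),\\
\mu_J&\colon\ell^{(X)}\to M_{J_+}\ell^{(Y)},&\qquad\mu_J(\chi_x)&=\sum_{s(i)=x}\el_{i,i}\otimes\chi_{r(i)}.
\end{alignat*}

\begin{prop}\label{prop:Phi}
There is an additive functor $\Phi$, from the category of modules $\Z[G]^{(X)}$ and all $\Z[G]$-linear maps to $\kkh$, such that $\Phi(\Z[G]^{(X)})=\ell^{(X)}$ and $\Phi(m_J)=j(\iota_o)^{-1}j(\mu_J)$. It sends the map induced by an inclusion $X\subset Y$ to the class of $\ell^{(X)}\subset\ell^{(Y)}$.
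\end{prop}
\begin{proof}
Every linear map whose matrix has entries in $\N[G]$ is $m_J$ for a span $J$ that is unique up to isomorphism. So the formula defines $\Phi$ on such maps. We have $m_J+m_K=m_{J\sqcup K}$, and $\mu_{J\sqcup K}$ is the orthogonal sum of $\mu_J$ and $\mu_K$. Thus $\Phi$ preserves sums.

Let $K$ be a span from $Y$ to $Z$. Then $m_Km_J=m_{J\times_YK}$, where $|(i,i')|=|i||i'|$. Moreover, $M_{J_+}(\mu_K)\mu_J$ is $\mu_{J\times_YK}$ followed by the map induced by the inclusion $(J\times_YK)_+\subset J_+\times K_+$ that sends $o$ to $(o,o)$. By naturality of $\iota_o$, it follows that $\Phi$ preserves composition.

For the trivially graded span $J=X$ of an inclusion $X\subset Y$, the map $\mu_J$ is conjugate to the restriction of $\iota_o$ to $\ell^{(X)}$ by the elements $\el_{x,o}\otimes\chi_x$. This proves the last assertion and shows that $\Phi$ preserves identities. Finally, every linear map is a difference of two maps of the form $m_J$, so $\Phi$ extends by additivity.
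\end{proof}

\section{A distinguished triangle for arbitrary graphs}\label{sec:triang}

Let $E$ be any graph with any weight. The triangle of Theorem \ref{thm:triang} below is obtained in \cite[Section 11]{arcor} for homology theories that commute with direct sums indexed by $E^0$, which covers $j$ when $E^0$ is finite. We show that no such additivity is needed.

The next proof is a form of Pimsner's argument \cite{pimsner}, which was adapted to Cohn algebras in \cite{cm1} and to the hermitian case in \cite{cort}. See also \cite{lescure} and \cite[Appendix B]{cl} for algebraic Toeplitz rings.

\begin{prop}\label{prop:cohn}
Let $\varphi\colon\ell^{(E^0)}\to C(E)$ be given by $\varphi(\chi_v)=v$. Then $j(\varphi)$ is an isomorphism.
\end{prop}
\begin{proof}
Put $C=C(E)$, and identify $D=\ell^{(E^0)}$ with its image in $C$. Both algebras are decomposed by the vertices. Let $\cP\supset E^0$ be the graded set of finite paths, with the range map as retraction. Put $\fA=C\langle\cP\rangle$ and $\fA_0=D\langle\cP\rangle$, and let $\kappa\colon\fA_0\to\fA$ be the inclusion. By Lemma \ref{lem:morita}, $j$ inverts the maps $\tau\colon C\to\fA$ and $\tau_0\colon D\to\fA_0$.

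The row- and column-finite scalar matrices
\[
\pi(v)=\sum_{s(\mu)=v}\el_{\mu,\mu},\qquad\pi(e)=\sum_{s(\mu)=r(e)}\el_{e\mu,\mu}
\]
define an action of $C$ by graded multipliers on $\fA$ and on $\fA_0$. Form the semidirect products $T=\fA\rtimes C$ and $T_0=\fA_0\rtimes C\subset T$. Let $s_0\colon C\to T_0$ be the canonical section; we write $v$ and $e$ for $s_0(v)$ and $s_0(e)$. Put
\[
z_v=\tau(v),\qquad\theta_e=ez_{r(e)}=\el_{e,r(e)}\otimes r(e)\in\fA_0 .
\]
We have $z_v\le v$ and $e^*z_v=0$ for all $v$ and $e$. It follows that
\[
s_1(v)=v-z_v,\qquad s_1(e)=e-\theta_e=e(r(e)-z_{r(e)})
\]
defines a second section $s_1\colon C\to T_0$, which is orthogonal to $\tau$. The elements $s_1(e)$, $\theta_e$ and $\tau(e)$ have degree $|e|$ and lie in $s(e)Tr(e)$. They satisfy
\begin{equation}\label{eq:orth}
\begin{gathered}
\theta_e^*\theta_f=\tau(e)^*\tau(f)=\delta_{e,f}z_{r(e)},\\
\theta_e^*\tau(f)=s_1(e)^*\theta_f=s_1(e)^*\tau(f)=0 .
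\end{gathered}
\end{equation}

We claim that $j(s_0)=j(s_1)+j(\tau)$ as morphisms $C\to T$. Let $\gamma\in M_4$ be the matrix of the cycle $1\mapsto3\mapsto4\mapsto1$, which is a commutator of two transpositions. Lemma \ref{lem:rot}(ii) gives a unitary in $(\cB\otimes M_4)[t]$ joining $1$ to $(1-\epsilon)\otimes1+\epsilon\otimes\gamma$. View it as a $2\times2$ matrix over $(\cB\otimes M_2)[t]$, using the blocks $\{1,2\}$ and $\{3,4\}$, and let $a,b$ be the entries of its first column. With $\epsilon_1=\epsilon\otimes\el_{1,1}$, we have
\[
a^*a+b^*b=1,\qquad(a(0),b(0))=(1,0),\qquad(a(1),b(1))=(1-\epsilon_1,\epsilon_1).
\]
By \eqref{eq:orth}, the formulas
\[
h(v)=1\otimes v,\qquad h(e)=1\otimes s_1(e)+a\otimes\theta_e+b\otimes\tau(e)
\]
define a homomorphism $h\colon C\to(\cB\otimes M_2\otimes T)[t]$. It joins $1\otimes s_0$ to $(1-\epsilon_1)\otimes s_0+\epsilon_1\otimes(s_1+\tau)$. Cancelling as in Proposition \ref{prop:kktwist} proves the claim.

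By split exactness, the morphism $j(s_0)-j(s_1)\colon C\to T_0$ factors through a morphism $\beta\colon C\to\fA_0$, and the inclusions $\fA_0\subset T_0$ and $\fA\subset T$ become split monomorphisms in $\kkh$. So the claim gives $j(\kappa)\beta=j(\tau)$. The orthogonal decomposition $s_0\varphi=s_1\varphi+\tau_0$ gives $\beta j(\varphi)=j(\tau_0)$. Thus $\beta$ has a left inverse and a right inverse. Therefore $\beta$ and $j(\varphi)$ are invertible.
\end{proof}

Write $\varphi_E\colon\ell^{(E^0)}\to L(E)$ for the composite of $\varphi$ with the projection.

\begin{thm}\label{thm:triang}
For every weighted graph $E$ there is a distinguished triangle in $\kkh$
\[
\ell^{(\reg(E))}\xrightarrow{\ \Phi(d_E)\ }\ell^{(E^0)}\xrightarrow{\ j(\varphi_E)\ }L(E).
\]
\end{thm}
\begin{proof}
Define homomorphisms $m,q\colon\ell^{(\reg(E))}\to C(E)$ by $m(\chi_v)=\sum_{s(e)=v}ee^*$ and $q(\chi_v)=v-m(\chi_v)$. Let $\cK(E)$ be the kernel of $C(E)\to L(E)$, and let $\cP'$ be the set of paths ending at regular vertices. By \cite[Section 1.5]{lpabook} and \cite[Section 11]{arcor}, the projection has a graded linear section, and $\el_{\mu,\nu}\otimes\chi_v\mapsto\mu q(\chi_v)\nu^*$ is an isomorphism $\ell^{(\reg(E))}\langle\cP'\rangle\cong\cK(E)$. By Lemma \ref{lem:morita}, $q$ induces an isomorphism $\ell^{(\reg(E))}\cong\cK(E)$ in $\kkh$. In view of Proposition \ref{prop:cohn}, it remains to show that $j(q)=j(\varphi)\Phi(d_E)$.

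Let $J$ be the span from $\reg(E)$ to $E^0$ formed by the edges with regular source, so that $d_E$ is the inclusion minus $m_J$. The restriction of $\varphi$ to $\ell^{(\reg(E))}$ is the orthogonal sum $q+m$. The map $M_{J_+}(\varphi)\mu_J$ is conjugate to $\iota_om$ by the elements $\sum_{s(e)=v}\el_{e,o}\otimes e^*$, which have degree $1$. Hence $j(m)=j(\varphi)\Phi(m_J)$, and the required identity follows from Proposition \ref{prop:Phi}.
\end{proof}

\section{Graded classification results}\label{sec:classif}

\subsection{Classification up to homotopy}

\begin{thm}\label{thm:whitehead}
Let $k$ be a Euclidean domain, and let $E$ and $F$ be countable admissible graphs. A graded homomorphism $\phi\colon L_k(E)\to L_k(F)$ is a graded homotopy equivalence if and only if $\phi_*$ is a scaled isomorphism.
\end{thm}
\begin{proof}
Necessity is Lemma \ref{lem:htpyinv}. For sufficiency, take $\psi$ and $\phi'$ as in Corollary \ref{coro:inverse}, in the plain setting. By Proposition \ref{prop:htpy}(i), both $\phi\psi$ and $\psi\phi'$ are homotopic to identities. So $\psi$ has a left and a right inverse in the homotopy category. Hence it is invertible there, with inverse $\phi$.
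\end{proof}

\begin{thm}\label{thm:main}
Let $E$ and $F$ be countable admissible graphs. Then $L_\ell(E)$ and $L_\ell(F)$ are graded homotopy equivalent if and only if there is a scaled isomorphism $\xi\colon\gBF(E)\to\gBF(F)$. For each such $\xi$ there are graded $*$-homomorphisms
\[
\phi\colon L_\Z(E)\to L_\Z(F),\qquad\psi\colon L_\Z(F)\to L_\Z(E)
\]
with $\phi_*=\xi$ and $\psi_*=\xi^{-1}$ that have the following properties.
\begin{itemize}
\item[(i)] The maps $\ell\otimes\phi$ and $\ell\otimes\psi$ are inverse to each other up to graded homotopy.
\item[(ii)] If \eqref{eq:lambda} holds, then $j(\ell\otimes\phi)$ and $j(\ell\otimes\psi)$ are inverse isomorphisms in $\kkh$.
\item[(iii)] For the standard weights, the induced maps between $C^*(E)$ and $C^*(F)$ are inverse to each other up to gauge-equivariant homotopy.
\end{itemize}
\end{thm}
\begin{proof}
Let $k$ be the quotient of $\ell$ by a maximal ideal. A graded homotopy equivalence over $\ell$ yields one over $k$ by scalar extension, and hence a scaled isomorphism by Lemma \ref{lem:htpyinv}.

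Conversely, let $\xi$ be given, and work in the involutive setting. Proposition \ref{prop:exist} gives $\phi$, and Corollary \ref{coro:inverse} gives $\psi$ and $\phi'$. Each of (i)--(iii) is a statement in a category where a homomorphism agrees with its twists by commutators of unitaries. For (i) this is Proposition \ref{prop:htpy}(i) followed by scalar extension; for (ii) it is Proposition \ref{prop:kktwist}; and for (iii) it is Proposition \ref{prop:htpy}(ii). In each of these categories $\phi\psi$ and $\psi\phi'$ are identities. Therefore $\psi$ is invertible, with inverse $\phi$.
\end{proof}

\begin{rem}
Suppose that $E^0$ and $F^0$ are finite. Then $[\phi(1)]=[1]$, so $\phi(1)=1$ by Lemma \ref{lem:idem}(i). The same holds for $\psi$ and $\phi'$, and the homotopies in (i) are unital as well.
\end{rem}

\begin{coro}\label{coro:stable}
Assume that $G$ is countable, and grade $I=\N\times G$ by its second coordinate. Let $E$ and $F$ be countable admissible graphs. Then $M_IL(E)$ and $M_IL(F)$ are graded homotopy equivalent if and only if $\gBF(E)$ and $\gBF(F)$ are isomorphic as ordered $\Z[G]$-modules.
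\end{coro}
\begin{proof}
Fix $o\in I$ of degree $1$. Form a graph $E^+$ by adding to $E$, for each $v\in E^0$ and each $i\in I\setminus\{o\}$, a new vertex $v_i$ and an edge $f_{i,v}\colon v_i\to v$ of weight $|i|$. Put $f_{o,v}=v$. The rule $\el_{i,i'}\otimes a\mapsto f_{i,v}af_{i',w}^*$, for $a\in vL(E)w$, is a graded isomorphism $M_IL(E)\cong L(E^+)$. The graph $E^+$ is countable and admissible, and $\gBF(E^+)=\gBF(E)$ as ordered modules, with $[v_i]=|i|[v]$. Each positive element is bounded above by a finite sum of elements $g[v]$, so $\Sigma(E^+)$ is the whole cone. Now apply Theorem \ref{thm:main} to $E^+$ and $F^+$.
\end{proof}

For finite graphs without sinks or sources and with the standard weights, the condition of Corollary \ref{coro:stable} is equivalent to shift equivalence of the adjacency matrices \cite{dynamics}.

\subsection{Classification in bivariant $K$-theory}
Let $kk_{G_{\gr}}$ be the non-hermitian theory of \cite{ellis}, formed with the same set $\fX$.

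\begin{thm}\label{thm:kk}
Assume \eqref{eq:lambda}. For admissible graphs $E$ and $F$, the following are equivalent.
\begin{itemize}
\item[(i)] The algebras $L(E)$ and $L(F)$ are isomorphic in $\kkh$.
\item[(ii)] The algebras $L(E)$ and $L(F)$ are isomorphic in $kk_{G_{\gr}}$.
\item[(iii)] There is an isomorphism of $\Z[G]$-modules $\xi\colon\gBF(E)\to\gBF(F)$.
\end{itemize}
Moreover, if $f\colon\Z[G]^{(E^0)}\to\Z[G]^{(F^0)}$ is a linear map inducing an isomorphism $\xi$ as in {\rm(iii)}, then there is an isomorphism $\bar\xi\colon L(E)\to L(F)$ in $\kkh$ with $\bar\xi\circ j(\varphi_E)=j(\varphi_F)\circ\Phi(f)$.
\end{thm}
\begin{proof}
Forgetting the involutions gives (i)$\Rightarrow$(ii).

Assume (ii), and let $k$ be the quotient of $\ell$ by a maximal ideal. Scalar extension preserves homotopies, matrix algebras and linearly split extensions. By the universal property of $kk_{G_{\gr}}$, the algebras $L_k(E)$ and $L_k(F)$ are thus isomorphic in the corresponding category over $k$. By \cite[Sections 8 and 9]{arcor}, the group $kk_{G_{\gr}}(k,A)$, on which $G$ acts by precomposition, is the $\Z[G]$-module $KH_0(G\hltimes A)$. Now $KH_0$ agrees with $K_0$ on locally matricial $k$-algebras. So Lemma \ref{lem:idem} gives (iii).

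It remains to construct $\bar\xi$. We first note that $d_E$ is injective. Indeed, regard its domain and codomain as the free abelian groups on $\reg(\tilde E)$ and $\tilde E^0$. Since $\tilde E$ is acyclic, the support of an element $x\ne0$ contains a vertex $w$ that receives no edge from that support. The coefficients of $w$ in $x$ and in $d_E(x)$ are then equal. Likewise, $d_F$ is injective.

Write $d_E\colon P'\to P$ and $d_F\colon Q'\to Q$, and choose $f'\colon Q\to P$ inducing $\xi^{-1}$. As in Schanuel's lemma, consider the automorphism
\[
\Theta\colon P\oplus Q\to P\oplus Q,\qquad\Theta(x,y)=\big(x-f'y,\ y+f(x-f'y)\big).
\]
The class in $\gBF(F)$ of the second coordinate of $\Theta(x,y)$ is $\xi[x]$. Hence $\Theta$ maps $d_E(P')\oplus Q$ onto $P\oplus d_F(Q')$. By injectivity, there is an isomorphism $\Theta'\colon P'\oplus Q\to P\oplus Q'$ with
\[
(\id_P\oplus d_F)\Theta'=\Theta(d_E\oplus\id_Q).
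\]
By Theorem \ref{thm:triang}, the algebras $L(E)$ and $L(F)$ are cones of $\Phi(d_E\oplus\id_Q)$ and $\Phi(\id_P\oplus d_F)$. So the isomorphisms $\Phi(\Theta')$ and $\Phi(\Theta)$ extend to an isomorphism of triangles, whose third component is an isomorphism $\bar\xi\colon L(E)\to L(F)$. Since $\Theta(x,0)=(x,fx)$, restricting to the summand $\Phi(P)$ gives $\bar\xi\circ j(\varphi_E)=j(\varphi_F)\circ\Phi(f)$.
\end{proof}

\subsection{Sharpness}

\begin{ex}\label{ex:uncountable}
Theorem \ref{thm:main} fails for uncountable graphs. For an infinite set $X$, let $E_X$ have two vertices $v,w$ and edges $v\to w$ indexed by $X$, with the standard weight. The module $\gBF(E_X)$ is free on $[v]$ and $[w]$, and its cone and scale do not depend on $X$. Suppose that $X$ is uncountable and that there is a graded homotopy equivalence $L(E_X)\to L(E_\N)$. After scalar extension we may assume that $\ell$ is a field. The idempotents $ee^*$ are orthogonal and have class $\sigma[w]\ne0$. By Lemma \ref{lem:htpyinv} their images are nonzero, and hence linearly independent. This is impossible, since $L(E_\N)$ has countable dimension.
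\end{ex}

\begin{ex}\label{ex:loop}
Admissibility cannot be omitted from Theorem \ref{thm:main}. Let $E$ consist of one vertex and no edges, and let $F$ consist of one vertex and one loop of weight $1\in G$. Their scaled ordered modules coincide. Over a field $k$, their algebras are $k$ and $k[x^{\pm1}]$. All idempotents and units of $k[x^{\pm1}][t]$ are independent of $t$, so the identity of $k[x^{\pm1}]$ is homotopic only to itself. In particular, it does not factor through $k$ up to homotopy.
\end{ex}

\begin{ex}\label{ex:star}
The homotopies in Theorem \ref{thm:main}(i) cannot in general be chosen to preserve the involution. Let $\ell=\C$ with complex conjugation, and let $h\colon L(E)\to L(F)[t]$ be a $*$-homomorphism. The image $x$ of any generator satisfies $xx^*x=x$. If $x$ had positive degree in $t$, its leading coefficient $a\ne0$ would satisfy $aa^*a=0$. This cannot happen, because $L(F)$ embeds in $C^*(F)$. Thus $*$-homotopies are constant, and a graded $*$-homotopy equivalence is a graded isomorphism. By \cite{bd}, there are finite graphs with a scaled isomorphism between their modules whose algebras are not graded isomorphic.
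\end{ex}

\end{document}
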